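\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Deterministic Multiscaling in Soap Films:
Exact Results with Walls and Ekman Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that vorticity multiscales in the inviscid soap-film equations with Ekman friction and steady Kolmogorov forcing, in a square with impermeable walls. Suppose the forcing has opposite signs on the two side walls. Then, for any amplitude and any positive friction, every statistically steady state of finite enstrophy has velocity exponents $p$ and positive vorticity exponents that saturate between $1/2$ and $1$. The saturation comes from a wall layer, whose logarithmic profile we find. If the side walls lie on nodes of the forcing, we obtain anomalous exponents in the bulk, and steady flows whose exponents tend to $\min(p,1)$ at strong forcing. We also determine the tail of the distribution of the Weiss parameter.
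\end{abstract}
\maketitle

Since Kraichnan's work~\cite{kra} it has been understood that a two-dimensional (2D) fluid passes enstrophy from the forcing scale to smaller scales. In soap films~\cite{riv} this forward cascade is modified by the drag of the air. Theories that treat the small-scale vorticity as a passive scalar of finite lifetime predict that such Ekman friction makes the vorticity intermittent~\cite{che,nam,ber}, and simulations in periodic domains support them~\cite{bof,tsa}. Perlekar and Pandit~\cite{pp} simulated a square film with walls, friction, and Kolmogorov forcing. Their exponent ratios, up to order six, show simple scaling for the velocity and multiscaling for the vorticity. This evidence, like the passive-scalar theory, falls short of a derivation from the equations of motion.

We prove these two scaling properties for the nonlinear inviscid equations, with the domain and forcing of Ref.~\cite{pp}. The result covers all orders, all forcing amplitudes, and all statistically steady states of finite enstrophy, however chaotic. It needs no random force, no closure, and no assumption about Lyapunov exponents. We find, moreover, that the domain-averaged vorticity exponents \emph{saturate}. We then show how walls produce anomalous exponents in the bulk, and we obtain the tail of the probability distribution function (PDF) of the Weiss parameter~\cite{wei}. Our walls are impermeable but allow slip; the no-slip inviscid limit is covered only conditionally.

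Consider a square of side $L$, with friction coefficient $\alpha>0$ and vorticity forcing $k_{inj}F_0\cos(k_{inj}x_1)$. We measure lengths in units of $L$ and time in units of $1/\alpha$. At zero viscosity the equations in $Q=(0,1)^2$ are
\begin{equation}
\partial_t\omega+u\cdot\nabla\omega=-\omega+F,\qquad \nabla^2\psi=\omega,
\label{eq}
\end{equation}
with $u=(-\partial_2\psi,\partial_1\psi)$, $\psi=0$ on $\partial Q$, and
\begin{equation}
F=A\cos kx_1,\quad A=k_{inj}F_0/\alpha^2,\quad k=k_{inj}L .
\label{force}
\end{equation}
In Ref.~\cite{pp}, $k=70\pi/3$, so $\cos k=-1/2$.

By a \emph{state} we mean a probability law on distributional solutions of Eq.~\eqref{eq}, defined for all $t\in\mathbb R$, that is invariant under time shifts and has $\langle\int_Q\omega^2\rangle<\infty$. Angular brackets denote the average over this law. Steady solutions are states, and so are the long-time statistics of the flow started from rest. For a rectangle $W\subseteq Q$ and $p>0$, the isotropic vorticity structure function is
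\[
S_p^\omega(R;W)=\Big\langle\int_0^{2\pi}\!d\theta\int\! dx\,|\omega(x+Re_\theta)-\omega(x)|^p\Big\rangle ,
\]
where $e_\theta=(\cos\theta,\sin\theta)$ and both points lie in $W$. We do not subtract the mean flow. We define $S_p(R;W)$ in the same way from longitudinal velocity increments. The exponent
\[
\zeta_p^\omega(W)=\liminf_{R\to0}\frac{\log S_p^\omega(R;W)}{\log R}
\]
is the supremum of those $\zeta$ for which $S_p^\omega=O(R^\zeta)$. We call $W$ a \emph{bulk window} if it is at a positive distance from the walls.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F$ be given by Eq.~\eqref{force} with $A,k>0$. Every state has the following properties.}

\emph{(a) For every $W$ and $p>0$, $S_p(R;W)/R^p$ has a finite, positive limit as $R\to0$.}

\emph{(b) There is a segment $I$ of the wall $x_1=0$ such that, uniformly in $x_2\in I$ and in $t$,}
\begin{equation}
A-\omega=[\log(1/x_1)]^{-\pi/A+o(1)}\quad(x_1\to0).
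\label{wall}
\end{equation}
\emph{Moreover, $\zeta_p^\omega(Q)\le1$ for every $p>0$.}

\emph{(c) If $\cos k<0$, then for each $\epsilon\in(0,\frac12)$ there is $h=h(A,k,\epsilon)>0$ such that, for every $p>0$,}
\begin{equation}
\min(hp,\tfrac12-\epsilon)\le\zeta_p^\omega(Q)\le1 .
\label{main}
\end{equation}
\emph{In bulk windows, $\zeta_p^\omega(W)\ge hp$.}
\medskip

We shall see that $\omega$ is bounded, so $\zeta_p^\omega$ is nondecreasing in $p$. Equation~\eqref{main} therefore gives
\[
\tfrac12\le\lim_{p\to\infty}\zeta_p^\omega(Q)\le1 .
\]
It excludes every linear law for $\zeta_p^\omega(Q)$, including the frictionless prediction $\zeta_p^\omega=0$.

The proof follows fluid particles backward in time. We write $X_s$ for the position at time $t-s$ of the particle that is at $x$ at time $t$. Unless we say otherwise, constants $C,c>0$ and all error terms depend only on $A$ and $k$; $C_\epsilon$ may also depend on $\epsilon$.

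\medskip\noindent\textbf{Lemma 1.} \emph{Almost surely $|\omega|\le A$ and}
\begin{equation}
\omega(x,t)=\int_0^\infty e^{-s}F(X_s)\,ds .
\label{duh}
\end{equation}
\emph{The vorticity is continuous on $\bar Q\times\mathbb R$, with a modulus of continuity that depends only on $A$ and $k$.}

\emph{Proof.} We have $\omega\in L^2_{t,x}$ and $u\in L^2_tH^1_x$ locally in time. The DiPerna--Lions theorem~\cite{dl} then gives
\[
(\partial_t+u\cdot\nabla)\beta(\omega)=\beta'(\omega)(F-\omega)
\]
for bounded $C^1$ functions $\beta$ with bounded derivative. Integrate against a cutoff that vanishes within $\delta$ of the walls. The normal velocity is zero on the walls, so the flux term is bounded by the integral of $C|\nabla u|$ over a strip of width $2\delta$, and it vanishes as $\delta\to0$. Stationarity yields $\langle\int\beta'(\omega)(\omega-F)\rangle=0$. Choose $\beta'$ to vanish on $[-A,A]$ and to have the sign of its argument elsewhere. It follows that $|\omega|\le A$.

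Odd reflection across the walls turns the Poisson problem into a periodic one. The standard estimates for bounded vorticity~\cite{yud} thus hold:
\begin{align}
&\|\nabla u\|_{L^q}\le Cq\|\omega\|_\infty\quad(q\ge2),\label{cz}\\
&|u(x)-u(y)|\le C\rho\log(4/\rho),\quad\rho=|x-y|.\nonumber
\end{align}
Trajectories are unique. The flow preserves area, maps each wall to itself, and fixes the corners. Bounded solutions of the transport equation are given by integration along this flow~\cite{dl}. Sending the initial time to $-\infty$ gives Eq.~\eqref{duh}.

Two particles at distance $\rho$ were, a time $s$ earlier, at distance at most $4(\rho/4)^{\exp(-Cs)}$. Dominated convergence in Eq.~\eqref{duh} gives a uniform modulus in space. Continuity in time follows because $u$ and $F-\omega$ are bounded. $\square$
\medskip

To do better we must separate the strain produced by the corners from that produced by small-scale vorticity. At a given point $x$ and time $t$, set
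\begin{align*}
m(j)&=\sup\{|\omega(y)-\omega(x)|:\ |y-x|\le2e^{-j}\},\\
M_j&=\int_0^jm(i)\,di,\qquad M=M_\infty,\\
\ell&=\log\frac{2}{{\rm dist}(x,\text{corners})},\qquad g=\frac2\pi|\omega(x)|\,\ell .
\end{align*}
Lemma 1 shows that $m(j)\to0$ uniformly as $j\to\infty$. In particular, $M_j=o(j)$.

\medskip\noindent\textbf{Lemma 2.} \emph{If $y\in\bar Q$ and $|y-x|=2e^{-j}$, then}
\begin{equation}
|u(y)-u(x)|\le[g+C(1+M_j)]\,|y-x| .
\label{pair}
\end{equation}
\emph{The distance $d$ from the particle at $x$ to any one wall obeys}
\begin{equation}
\partial_t\log d=\chi\,\frac2\pi\,\omega(x)\,\ell+O\big(1+M_{\log(2/d)}\big),
\label{dist}
\end{equation}
\emph{where $\partial_t$ is taken along the trajectory. Here $\chi=1$ within $1/4$ of the corner at which counterclockwise motion leaves that wall, $\chi=-1$ within $1/4$ of its other corner, and $\chi=0$ elsewhere.}

\emph{Proof.} Let $U$ be the velocity generated by unit vorticity in $Q$, and write $u=\omega(x)U+v$. Then $v$ is the convolution of the periodic Biot--Savart kernel with the odd extension $f$ of $\omega-\omega(x)$. Folding the plane onto $\bar Q$ does not increase distances, so $|f(z)|\le m(i)$ for $|z-x|\le2e^{-i}$. The kernel is $O(|z|^{-1})$ and its gradient is $O(|z|^{-2})$. Splitting the convolution at $|z-x|=2|y-x|$ gives
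\begin{equation}
|v(y)-v(x)|\le C(1+M_j)|y-x| .
\label{v}
\end{equation}

The field $U$ is smooth up to the walls, except at the corners. Near the origin, with $z=x_1+ix_2$, its stream function is
\[
\tfrac12x_2^2+\pi^{-1}{\rm Im}(z^2\log z)
\]
plus a harmonic function that vanishes on both walls and is therefore smooth. Hence
\begin{equation}
\nabla U=\frac2\pi\,\ell\;{\rm diag}(1,-1)+O(1)
\label{U}
\end{equation}
near the origin. The other corners follow by rotation.

The mean of $\ell$ over any segment that starts at $x$ is at most $\ell(x)+C$. Indeed, if $x$ is at distance $D$ from a corner, the point a distance $r$ along the segment is at distance at least $|D-r|$ from that corner, and $\log^+(D/|D-r|)$ has uniformly bounded means over intervals $[0,\rho]$. Together with Eqs.~\eqref{v} and \eqref{U}, this proves Eq.~\eqref{pair}.

For Eq.~\eqref{dist}, let $y$ be the foot of the perpendicular from $x$ to the wall. The normal components of $U$ and $v$ vanish at $y$. Apply Eq.~\eqref{v}, and integrate Eq.~\eqref{U} from $y$ to $x$. Near a corner of this wall, $\ell\ge\ell(x)$ along the segment, so its mean there is $\ell(x)+O(1)$. $\square$
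\medskip

The next estimate shows that any positive friction controls the small-scale part of the strain along a trajectory. We write $m(s,j)$, $M(s)$, and $g(s)$ for the values at the point $X_s$ and time $t-s$.

\medskip\noindent\textbf{Lemma 3.} \emph{For every $\epsilon>0$ and every trajectory in $Q$,}
\begin{equation}
M(s)\le C_\epsilon+\epsilon\int_s^\infty e^{-(s'-s)/2}g(s')\,ds' .
\label{dini}
\end{equation}

\emph{Proof.} It suffices to treat small $\epsilon$. By Lemma 1, there is $j_0\ge1$ such that $m(s,j)\le\epsilon$ for all $s$ and all $j\ge j_0-1$. Fix $J>j_0$ and put
\[
n(s)=\int_{j_0}^Jm(s,j)\,dj .
\]
This function is continuous and bounded. By Eq.~\eqref{pair}, separations from $X_s$ that are at least $2e^{-J}$ grow at a logarithmic rate of at most
\[
V=g+C(1+j_0+n).
\]
So a particle within $2e^{-j}$ of $X_s$, with $j\le J$, stays within $2e^{-j+\delta}$ of the trajectory until $s+\tau$, where $\delta=\int_s^{s+\tau}V$. Take $\tau$ so small that $\delta\le1$. Equation~\eqref{duh} gives
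\[
m(s,j)\le e^{-\tau}m(s+\tau,j-\delta)+C\tau e^{-j}.
\]
Now integrate over $j\in[j_0,J]$. The shift by $\delta$ adds only the interval $[j_0-\delta,j_0]$, on which $m\le\epsilon$. Therefore
\[
n(s)\le e^{-\tau}[n(s+\tau)+\epsilon\delta]+C\tau .
\]
If $C\epsilon\le1/2$, the lower right derivative of $n$ satisfies
\[
D_+n\ge n-\epsilon V-C\ge\tfrac12n-\epsilon g-C_\epsilon .
\]
Multiply by $e^{-s/2}$ and integrate to infinity, using the boundedness of $n$. The resulting bound does not depend on $J$. Let $J\to\infty$ and add $M_{j_0}\le2Aj_0$. $\square$
\medskip

It remains to control the corner strain $g$, which is unbounded. If $\cos k<0$, the four corners all direct the flow from the top wall, down the side walls, to the bottom wall. A particle therefore cannot circle the boundary and be stretched at corner after corner. We express this through the function
\[
\Phi(x)=-\log[x_1(1-x_1)x_2^2]\ge0 .
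\]

\medskip\noindent\textbf{Lemma 4.} \emph{Let $\cos k<0$. For each $\epsilon>0$ there is $h>0$ such that, for all $x,y\in Q$ and all $t$,}
\begin{equation}
|\omega(x)-\omega(y)|\le C_\epsilon\big(|x-y|\,e^{(1+\epsilon)\Phi(x)}\big)^h .
\label{holder}
\end{equation}
\emph{Furthermore, $|\nabla u|\le C(1+\Phi)$ almost everywhere.}

\emph{Proof.} The corners are fixed points, so $\omega=F$ there. By Lemma 1, $\omega>0$ in fixed neighborhoods of the two left corners and $\omega<0$ in fixed neighborhoods of the two right ones.

Apply Eq.~\eqref{dist} to the three walls that enter $\Phi$. At a top corner, the side wall contributes $g$ to the forward time derivative of $\Phi$. At a bottom corner, the side wall contributes $-g$ and the bottom wall contributes $2g$. Elsewhere $\ell$ and $g$ are bounded. Thus, throughout $Q$,
\begin{equation}
\frac{d}{ds}\Phi(X_s)=-g+O(1+M).
\label{pot}
\end{equation}

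For $T\ge0$, let $w(s)=\min(1,e^{-(s-T)/4})$ and
\[
G=\int_0^\infty wg\,ds,\qquad H=\int_0^\infty w(1+M)\,ds .
\]
Since $\ell$ is integrable and the flow preserves area, $G<\infty$ for almost every $x$. We work with such $x$.

For $s\le s'$ we have $w(s)\le w(s')e^{(s'-s)/4}$. Lemma 3 therefore gives
\[
H\le C_\epsilon(1+T)+4\epsilon G .
\]
Next integrate Eq.~\eqref{pot} over $[0,S]$, use $\Phi\ge0$, and average over $S$ with the probability density $-w'(S)$. This gives
\[
G\le\Phi(x)+CH ,
\]
with $C$ independent of $\epsilon$. For small $\epsilon$ the two inequalities imply
\[
H\le8\epsilon\Phi(x)+C_\epsilon(1+T).
\]

Let $\rho_s$ be the distance between the backward trajectories of $x$ and $y$. By Eq.~\eqref{pair}, $\log(\rho_T/\rho_0)\le G+CH$. After renaming $\epsilon$, we obtain
\[
\rho_T\le\rho_0\,e^{(1+\epsilon)\Phi(x)+K(1+T)}
\]
for some $K=K(A,k,\epsilon)\ge1$. Put $h=1/(2K)$. Since $\rho_s\le2$, we have $\rho_s\le2\rho_s^h$, and Eq.~\eqref{duh} yields
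\[
|\omega(x)-\omega(y)|\le2kA\int_0^\infty e^{-s}\rho_s^h\,ds .
\]
This proves Eq.~\eqref{holder} for almost every $x$, and continuity extends it to all $x$.

Finally, take $T=0$ and fix $\epsilon$. Lemma 3 gives $M(0)\le C(1+G)\le C(1+\Phi)$. Also $\ell\le C(1+\Phi)$, so Eq.~\eqref{pair} bounds $\nabla u$. $\square$
\medskip

Upper bounds on exponents will come from the following elementary trace inequality. Let $I$ be a closed vertical segment on $x_1=x_*$. For $y\in I$, let $\omega_d(y)$ be the mean of $\omega$ over a square of side $d$ that lies on one given side of this line and has its lower edge at height $y$. Assume that these squares lie in $\bar W$ for small $d$.

\medskip\noindent\textbf{Lemma 5.} \emph{If $p\ge1$ and $1<\zeta<\zeta_p^\omega(W)$, then}
\begin{equation}
\Big\langle\int_I|\omega_d(y)-\omega(x_*,y)|^p\,dy\Big\rangle^{1/p}=O\big(d^{(\zeta-1)/p}\big).
\label{trace}
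\end{equation}

\emph{Proof.} By Jensen's inequality, $|\omega_d-\omega_{d/2}|^p$ is at most $4d^{-4}$ times the integral of $|\omega(x)-\omega(x')|^p$ over pairs of points in the larger square. A given pair occurs for a set of $y$ of length at most $d$. Therefore
\begin{align*}
\Big\langle\int_I|\omega_d-\omega_{d/2}|^p\Big\rangle
&\le4d^{-3}\int_0^{2d}S_p^\omega(R;W)\,R\,dR\\
&=O(d^{\zeta-1}).
\end{align*}
Sum the $p$th roots over $d,d/2,d/4,\dots$, and use the continuity of $\omega$. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} (a) Let $\pm\sigma$, with $\sigma\ge0$, be the eigenvalues of the rate-of-strain tensor. By Eq.~\eqref{cz}, the difference quotients of $u$ converge to its directional derivatives in every $L^q$ with $q<\infty$, and they are uniformly bounded there. Hence
\[
\frac{S_p(R;W)}{R^p}\to\int_0^{2\pi}|\cos2\theta|^p\,d\theta\;\Big\langle\int_W\sigma^p\Big\rangle<\infty .
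\]
If the limit were zero, the motion in $W$ would be rigid and $\omega$ would be spatially constant there. Equation~\eqref{eq} would then make $F$ constant in $W$, which it is not.

(b) The wall $x_1=0$ is invariant and $F=A$ on it, so $\omega=A$ there. Near the corner $(0,1)$, use the coordinates $a=-\log x_1$ and $b=-\log(1-x_2)$, and put $\kappa=2A/\pi$. We have $\ell=\min(a,b)+O(1)$, and $\omega\to A$ at the corner. Since $M_j=o(j)$, Eq.~\eqref{dist} becomes, in backward time,
\begin{align*}
da/ds&=-\kappa\min(a,b)+o(a),\\
db/ds&=\phantom{-}\kappa\min(a,b)+o(b).
\end{align*}
Choose $b_*$ so large that $e^{-b_*}<1/k$ and that, for $a,b\ge b_*$, the two errors are smaller than $\kappa a/4$ and $\kappa b/4$. Start from $b\in[b_*,b_*+1]$ and $a=a_0\to\infty$.

While $b<a$, $\log b$ grows at a rate of at least $3\kappa/4$, and $\log(a+b)$ changes at a rate of at most $\kappa/4$. This stage therefore ends within a time $(2/\kappa)\log a_0+O(1)$, and $a\ge c\sqrt{a_0}$ throughout it. It follows that the rate of change of $\log(a+b)$ is in fact $o(1)$, so $a+b=a_0^{1+o(1)}$. Since $db/ds=(\kappa+o(1))b$ as $b\to\infty$, the stage lasts $(\kappa^{-1}+o(1))\log a_0$.

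On $a=b$ the difference $b-a$ increases, so this line is crossed only once. Thereafter $da/ds=-(\kappa+o(1))a$. The particle thus reaches $a=b_*$ at the time
\[
s_*=\Big(\frac2\kappa+o(1)\Big)\log a_0=\Big(\frac\pi A+o(1)\Big)\log a_0 .
\]

By Eq.~\eqref{duh},
\[
A-\omega=A\int_0^\infty e^{-s}\,[1-\cos(kX_{s,1})]\,ds .
\]
The integrand is nonnegative, so there is no cancellation. The speed is bounded, so a fixed time interval just before $s_*$ contributes at least $ce^{-s_*}$. Times after $s_*$ contribute at most $Ce^{-s_*}$. Before $s_*$ the bracket is at most $Ce^{-2a}$, with $a\ge c\sqrt{a_0}$ in the first stage and $a\ge b_*e^{3\kappa(s_*-s)/4}$ in the second. These times also contribute at most $Ce^{-s_*}$. This proves Eq.~\eqref{wall}.

Since $\omega\le A$ everywhere, Eq.~\eqref{wall} shows that $A-\omega_d$ is bounded below by a negative power of $\log(1/d)$ on a slightly shorter segment. Equation~\eqref{trace} cannot then hold for any $\zeta>1$. Hence $\zeta_p^\omega(Q)\le1$ for $p\ge1$, and for $p<1$ by monotonicity.

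(c) Let $q=\min(hp,\frac12-\epsilon)$. Equation~\eqref{holder} and the bound $|\omega|\le A$ give
\[
S_p^\omega(R;Q)\le C_{\epsilon,p}\,R^q\int_Qe^{q(1+\epsilon)\Phi}\,dx .
\]
The integral converges because $2q(1+\epsilon)<1$. In a bulk window $\Phi$ is bounded, and Eq.~\eqref{holder} gives $S_p^\omega=O(R^{hp})$. $\square$
\medskip

The saturation in Theorem 1 originates at the walls. We next show that walls also produce anomalous exponents in the bulk. For this we shift the phase of the forcing:
\begin{equation}
F=A\sin kx_1,\qquad k=N\pi,\quad N=2,3,\dots
\label{sine}
\end{equation}
Call a state \emph{symmetric} if $\omega$ is odd about every nodal line of $F$. The flow started from rest has this symmetry, by uniqueness~\cite{yud}. Lemmas 1--3 and 5 and the proof of Theorem 1(a) hold for this forcing as well.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $F$ be given by Eq.~\eqref{sine}, and let $W$ be an open bulk window that meets the line $x_1=1/N$. There is a constant $C_N$, depending only on $N$, such that the following hold.}

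\emph{(a) Every symmetric state has, for all $p\ge1$,}
\begin{equation}
0<\zeta_p^\omega(W)\le1+C_Np/A .
\label{bulk}
\end{equation}

\emph{(b) Symmetric steady solutions exist for every $A$. Each of them has $\zeta_p^\omega(W)=p$ for $p\le1$ and $\zeta_p^\omega(W)\ge1$ for $p\ge1$.}
\medskip

These steady flows therefore multiscale in the bulk whenever $A>C_N$. As $A\to\infty$, their exponents tend to the bifractal law $\min(p,1)$.

\medskip\noindent\emph{Proof.} (a) Now $\omega=0$ on the side walls. Odd reflection across them gives a continuous solution in a periodic channel, with the same forcing. In the channel, the proof of Eq.~\eqref{pair} requires reflection only across the horizontal walls, and $U=(\frac12-x_2,0)$ is smooth. So Eq.~\eqref{pair} and Lemma 3 hold with $g=0$. Thus $M$ is bounded and $u$ is Lipschitz, uniformly in time. As in Lemma 4, $\omega$ is uniformly H\"older continuous, which gives $\zeta_p^\omega>0$. By the Schauder estimates, $\nabla u$ is uniformly H\"older continuous up to the walls.

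The cell $\mathcal C=(0,1/N)\times(0,1)$ is invariant, and $\psi=0$ on its boundary. Equation~\eqref{duh} shows that
\[
0\le\omega\le A\ \text{ in }\mathcal C,\qquad\int_{\mathcal C}\omega=\frac2\pi A|\mathcal C| .
\]
Let $\varphi=\sin kx_1\,\sin\pi x_2$. The preceding bounds imply $\int_{\mathcal C}\omega\varphi\ge c_NA$, because a thin strip along $\partial\mathcal C$ holds less than half of the circulation.

The Dirichlet Green function of $-\nabla^2$ in $\mathcal C$ is at least $c_N\varphi(x)\varphi(y)$. To see this, write it as the time integral of the positive heat kernel. By the inequality $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$, the lowest eigenmode dominates that kernel uniformly at large times. Consequently, with a new constant $c_N$,
\begin{equation}
-\psi\ge c_NA\varphi\quad\text{in }\mathcal C,\text{ at all times.}
\label{psi}
\end{equation}

Use the coordinates $y_1=1/N-x_1$ and $y_2=x_2$. By Eq.~\eqref{psi}, the fluid on the line $y_1=0$ moves upward with speed at least $c_NAk\sin\pi y_2$. At the foot of this line,
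\[
-\psi=\lambda(t)\,y_1y_2+o(|y|^2),\qquad\lambda(t)\ge\lambda_0\equiv c_NAk\pi .
\]
Since $\nabla u$ is uniformly continuous, there is a box $0<y_1,y_2<\delta$, with $\delta<1/(2N)$, in which backward trajectories obey
\[
dy_1/ds\ge\lambda_0y_1/2,\qquad dy_2/ds\le0 .
\]

Start at $y_1=d\to0$, with $y_2$ in a compact subinterval of $(0,1)$. The backward trajectory follows the line $y_1=0$ and enters the box within a bounded time. At that moment $y_1\ge cd$, because $u$ is Lipschitz. It then reaches $y_1=\delta$ by the time $(2/\lambda_0)\log(1/d)+C$, and it spends a fixed time where $F\ge c$. Since $F\ge0$ in $\mathcal C$, Eq.~\eqref{duh} gives
\[
\omega\ge c\,d^{2/\lambda_0},
\]
whereas $\omega=0$ on $y_1=0$. Lemma 5 now yields $\zeta_p^\omega(W)\le1+2p/\lambda_0$, which is Eq.~\eqref{bulk}.

(b) Consider the closed convex set of continuous symmetric fields with $|\omega|\le A$. Map each field to the right-hand side of Eq.~\eqref{duh}, computed with its own frozen velocity. This map preserves the set. It is continuous, because log-Lipschitz flows depend continuously on the velocity, and it is compact by the proof of Lemma 1. Schauder's fixed-point theorem gives a steady solution.

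We claim that every such solution has $\nabla\omega\in L^1$. Constants may now depend on the solution. Let $K=\|\nabla u\|_\infty$, and let $\Theta$ be the ratio of the largest to the smallest speed on the orbit $\{X_s:0\le s\le T\}$. Then $\Theta\le e^{KT}$.

Write a tangent vector carried by the flow as $\xi u+\eta u^\perp/|u|^2$. The field $u$ itself solves the linearized equation, and area is preserved. Hence $\eta$ is constant and $|d\xi/ds|\le2K|\eta|/|u|^2$. It follows that
\begin{equation}
|\nabla X_T|\le(2+2KT)\,\Theta^2 .
\label{shear}
\end{equation}
On the set $\{u=0\}$, where $\Theta$ is undefined, $\nabla u=0$ and $|\nabla X_T|=1$ almost everywhere.

Let $Z$ be the set of zeros of $u$ at which $\nabla u$ has a real eigenvalue of at least $1/8$. It is compact and consists of nondegenerate zeros, so it is finite. Let $B$ be a small open neighborhood of $Z$ on whose closure $|u|$ is comparable to the distance from $Z$.

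At any other zero, the traceless matrix $\nabla u$ satisfies
\[
\|e^{\pm s\nabla u}\|\le(1+Ks)e^{s/8}.
\]
Fix $s_0$ for which the right-hand side is less than $e^{s_0/4}$. By compactness, $|\nabla X_{\pm s_0}|\le e^{s_0/4}$ at all points outside $B$ where the speed is below some $\delta_0>0$. Recall that $u(X_s)=\nabla X_s\,u(x)$. We iterate this bound until the speed first reaches $\delta_0$; from then on it can increase only by the factor $\|u\|_\infty/\delta_0$. So along an arc of duration at most $T$ outside $B$, the speed changes by a factor of at most $Ce^{T/4}$ in either direction.

If the orbit avoids $B$, this gives $\Theta\le Ce^{T/4}$. If it meets $B$, then each of its points outside $B$ is joined to $\partial B$ by such an arc, and so has speed at least $ce^{-T/4}$. In both cases
\[
\Theta^2\le Ce^{T/2}+\min(C\Delta^{-2},e^{2KT}),
\]
where $\Delta$ is the distance from the orbit to $Z$.

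An orbit with $\Delta<\delta$ lies within $C\delta$ of $Z$ at some integer time in $[0,T]$. By area preservation, the starting points of such orbits have area at most $C(1+T)\delta^2$. Integrating over $\delta$, we find
\[
\int_Q\Theta^2\le Ce^{T/2}+C(1+T)^2 .
\]
By Eq.~\eqref{shear}, $\int_0^\infty e^{-T}\|\nabla X_T\|_{L^1}\,dT<\infty$. Equation~\eqref{duh} then gives $\nabla\omega\in L^1$.

The difference quotients of $\omega$ thus converge in $L^1$. Their limit is not identically zero in $W$, since otherwise $F$ would be constant there. Hence $S_p^\omega/R^p$ has a finite, positive limit for $p\le1$. Monotonicity gives $\zeta_p^\omega\ge1$ for $p\ge1$. $\square$
\medskip

We return to the forcing of Eq.~\eqref{force} and consider the Weiss parameter~\cite{wei,riv}
\[
\Lambda=\det\nabla u=\omega^2/4-\sigma^2,
\]
which is positive in centers and negative in saddles. The definition printed in Ref.~\cite{pp} differs from this one by $\omega^2/8$, a bounded term that does not affect the tail below. Probabilities refer to a point chosen uniformly in $Q$.

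\medskip\noindent\textbf{Theorem 3.} \emph{For all $A,k>0$ and every state, $\Lambda\le A^2/4$ and}
\begin{equation}
\lim_{z\to\infty}\frac1z\log{\rm Prob}(\Lambda<-z^2)=-\frac\pi A .
\label{tail}
\end{equation}
\emph{If $\cos k<0$, the PDF of $\Lambda$ in any bulk window has compact support.}

\emph{Proof.} The first claim follows from Lemma 1 and the last from Lemma 4. For Eq.~\eqref{tail}, use Lemma 1 to write $\omega=\omega_1+\omega_2$, where $\omega_1$ has Lipschitz constant $C_\epsilon$ and $|\omega_2|\le\epsilon$. Let $\sigma_1$ and $\sigma_2$ be the corresponding strain rates, so that $|\sigma-\sigma_1|\le\sigma_2$.

Equations~\eqref{v} and \eqref{U}, applied to $\omega_1$, give
\[
\sigma_1=\frac2\pi|\omega_1|\,\ell+O(C_\epsilon).
\]
The largest corner value of $|\omega_1|$ is within $\epsilon$ of $A$. The area on which $\ell>l$ is comparable to $e^{-2l}$ for large $l$. Hence the area of $\{\sigma_1>z\}$ is
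\[
\exp\Big[-\frac{\pi z}{A+O(\epsilon)}+O(C_\epsilon)\Big].
\]
By Eq.~\eqref{cz} and Chebyshev's inequality, the area of $\{\sigma_2>\sqrt\epsilon\,z\}$ is at most $Ce^{-cz/\sqrt\epsilon}$, which is negligible in comparison when $\epsilon$ is small. Compare $\{\sigma>z\}$ with $\{\sigma_1>(1\pm\sqrt\epsilon)z\}$, let $z\to\infty$, and then let $\epsilon\to0$. Since $\omega$ is bounded, Eq.~\eqref{tail} follows. $\square$
\medskip

Earlier rigorous work on damped 2D flows concerns steady solutions~\cite{bct}, the vanishing of enstrophy dissipation~\cite{cr}, attractors and invariant measures~\cite{ciz}, and Lipschitz vorticity at large friction~\cite{bfz}. Simple scaling of the velocity is a familiar consequence of bounded vorticity~\cite{eyi,ber}, and we include it for completeness. The competition between stretching and friction in Eq.~\eqref{duh} is the idea behind Refs.~\cite{che,nam,ber,tsa}, and saturation by fronts is known for passive scalars~\cite{cel}. Our proofs also draw on the logarithmic hyperbolic flow of Bahouri and Chemin~\cite{bc}, on studies of Euler flow near corners~\cite{imy}, and on the wall geometry and sign structure of Kiselev and \v Sver\'ak~\cite{ks}. Dini norms such as $M$ were used for the undamped Euler equations in Ref.~\cite{dini}, and estimates related to Eq.~\eqref{shear} appear in Ref.~\cite{bm}. We know of no earlier proof of multiscaling for Eq.~\eqref{eq} with a deterministic force.

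Several questions remain open. Our theorems apply to a vanishing-viscosity limit of no-slip flows if that limit solves Eq.~\eqref{eq} weakly and has finite enstrophy; see Ref.~\cite{cv} for conditions under which such limits solve the Euler equations. We have not proved that the no-slip limit has these properties. Our exponents describe the full fields as $R\to0$, so they do not predict the finite-range ratios that Ref.~\cite{pp} measures for fluctuations in the bulk. For time-dependent flows we prove nonlinear exponents over the whole domain, but in the bulk we have only Theorem 1(c) and Eq.~\eqref{bulk}. The saturation value is also undetermined within $[\frac12,1]$. Equations~\eqref{wall} and \eqref{tail} contain no adjustable parameters, and simulations with slip walls could test them, most easily at moderate $A$.

\end{document}
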